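\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\arcosh}{arcosh}

\title{Minimum spectral gaps in hereditary graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The spectral gap of a connected graph is the difference
$\lambda_1-\lambda_2$ of its top two adjacency eigenvalues.
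Its minimizers of large order were recently described among all graphs
and among trees. We treat every class that is closed under taking
connected induced subgraphs and under joining two members by an edge.
If $s(k)$ is the largest spectral radius at order $k$ in such a class,
then its minimum gap $g_n$ at order $n$ satisfies
$\log(1/g_n)=\max_k(n-2k)\log s(k)+O(\log n)$.
Above an absolute threshold, every minimizer consists of two graphs of
nearly maximum spectral radius joined by a path, and doubling either one
gives the minimum up to a factor $1+O(e^{-n})$.
We find the exact form of the large minimizers among bipartite,
$K_{p+1}$-free, planar, outerplanar and $K_{t+2}$-minor-free graphs.
For graphs and trees of bounded degree we determine the first two terms
of $\log(1/g_n)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

For a connected graph $G$ of order $|G|\ge2$, let $\rho(G)=\lambda_1(G)$
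and $\lambda_2(G)$ be the two largest adjacency eigenvalues, and put
$g(G)=\lambda_1(G)-\lambda_2(G)$. Given a class $\cG$ of connected
graphs, define
\[
 g_n=\min\{g(G):G\in\cG,\ |G|=n\},\qquad
 s(k)=\max\{\rho(H):H\in\cG,\ |H|=k\}.
\]
A graph attaining $g_n$ is a \emph{minimizer}. If $(H,a)$ is a rooted
graph with $|H|\le n/2$, its \emph{double} $D_n(H,a)$ is the graph of
order $n$ in which the roots of two copies of $H$ are joined by a path.
The doubles of complete graphs are the double kites, and the doubles of
stars are the balanced double comets. The next two statements were
proposed in \cite{Stanic} and \cite{JKS}, respectively.

\begin{conjecture}[Stani\'c; Jovovi\'c--Koledin--Stani\'c]
\label{conj:doubles}
In the class of all connected graphs, $g_n$ is attained by a double kite.
In the class of trees, it is attained by a balanced double comet.
\end{conjecture}

Liu, Tait and Wang~\cite{LTW} proved the first statement for large $n$.
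Cai, Chen and Zhang~\cite{CCZ} proved the second for $n\ge200$.
Each proof depends on its class: one adds edges until the ends are
complete, and the other uses spectral centers and edge counts of trees.

Complete graphs and stars maximize the spectral radius in these two
classes. This suggests that minimizing the gap reduces, in much greater
generality, to the spectral Tur\'an problem of finding $s(k)$.
There are two obstacles. For a general class the extremal graphs are
unknown, and may have large diameter and small gaps of their own.
Also, a local change at one end usually moves its spectral radius by far
more than the gap being studied.

Call a nonempty class $\cG$ of connected graphs \emph{admissible} if it
contains every connected induced subgraph of a member, and every graph
obtained by joining two disjoint copies of members by one edge.
Examples are obtained by forbidding any family of $2$-edge-connected
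graphs as subgraphs or as induced subgraphs, or any family of
$2$-connected graphs as minors. Put
\[
 f(k)=(n-2k)\log s(k),\qquad \Psi_n=\max_{2\le k\le n/2}f(k).
\]
The main theorem carries out the reduction in all these classes at once.

\begin{theorem}
\label{thm:main}
There is an absolute constant $n_0$ such that the following statements
hold for every admissible class and every $n\ge n_0$, with absolute
implied constants.
\begin{enumerate}
\item $\log(1/g_n)=\Psi_n+O(\log n)$.
\item Every minimizer consists of two disjoint rooted graphs $(H_1,a_1)$,
$(H_2,a_2)$ and a path joining their roots. Here $|H_i|=O(n/\log n)$,
the two orders differ by $O(1)$, and
\begin{equation}
 (n-2|H_i|)\log\rho(H_i)\ge\Psi_n-O(\log n).
 \label{eq:near-extremal}
\end{equation}
In particular, $\rho(H_i)\ge(1-O(n^{-1}\log n))\,s(|H_i|)$.
\item For $i=1,2$, one has $g_n\le g(D_n(H_i,a_i))\le(1+O(e^{-n}))\,g_n$.
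\end{enumerate}
\end{theorem}

When $s(k)$ grows like a power, the asymptotic order of the ends does not
depend on the class.

\begin{corollary}
\label{cor:power}
If $\cG$ is admissible and $s(k)\sim ck^\alpha$, then
\[
 |H_i|\sim\frac n{2\log n},\qquad
 g_n^{-1/n}\sim c\left(\frac n{2e\log n}\right)^{\alpha}.
\]
\end{corollary}

In the classical settings of spectral extremal graph theory, the ends can
be identified exactly. Let $T_p(k)$ be the complete $p$-partite graph of
order $k$ with parts as equal as possible. A graph is
\emph{edge-critical} if deleting some edge lowers its chromatic number.

\begin{theorem}
\label{thm:turan}
Let $F$ be edge-critical with chromatic number $p+1\ge3$. Let $\cG$ be an
admissible class of $F$-free graphs containing all connected $p$-partite
graphs. For large $n$, every minimizer is a double $D_n(T_p(k),a)$, with
$a$ in a largest part.
\end{theorem}

This covers bipartite graphs, $p$-colorable graphs, $K_{p+1}$-free graphs,
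and graphs without a given odd cycle. In the next statement, $\vee$
denotes the join.

\begin{theorem}
\label{thm:minor}
Let $\cM$ be a proper minor-closed class whose connected members form an
admissible class. Let $t$ be the largest integer such that
$K_{t,m}\in\cM$ for all $m$. For large $n$, every minimizer consists of two
edge-maximal members $K_t\vee Q_1$ and $K_t\vee Q_2$ of $\cM$, and a path
from a vertex of minimum degree in $Q_1$ to one in $Q_2$.
The graphs $Q_i$ have bounded degree. Moreover, every minimizer is a double of
\begin{enumerate}
\item $K_2\vee P_m$, rooted at an endpoint of $P_m$, for planar graphs;
\item $K_1\vee P_m$, rooted at an endpoint of $P_m$, for outerplanar graphs;
\item $K_t\vee\overline{K_m}$, rooted in $\overline{K_m}$, for
$K_{t+2}$-minor-free graphs.
\end{enumerate}
\end{theorem}

Classes of bounded degree are not admissible, but the first step of the
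method applies to them and gives a different asymptotic form.

\begin{theorem}
\label{thm:degree}
Fix $\Delta\ge3$. Put $c_\Delta=\Delta-1$ for odd $\Delta$ and
$c_\Delta=2(\Delta-2)$ for even $\Delta$, and let
$\theta_\Delta=\arcosh(\Delta/2)$. For connected graphs of maximum degree
at most $\Delta$,
\[
 \log\frac1{g_n}=\theta_\Delta n-(3+o(1))
 \left(\frac{c_\Delta\pi^2\theta_\Delta^2}{4\sqrt{\Delta^2-4}}\right)^{1/3}n^{1/3}.
\]
For trees of maximum degree at most $\Delta$,
\[
 \log\frac1{g_n}=n\arcosh\sqrt{\Delta-1}
 -\left(\frac{\pi^2}2\sqrt{\frac{\Delta-1}{\Delta-2}}\,\log^2(\Delta-1)+o(1)\right)
 \frac n{\log^2n}.
\]
\end{theorem}

Both parts of Conjecture~\ref{conj:doubles} are recovered for large $n$.
Trees are the case $t=1$ of Theorem~\ref{thm:minor}(3), and the class of
all graphs is discussed after the proof of Theorem~\ref{thm:turan}.
We do not compute our thresholds, so the explicit bound of \cite{CCZ} is
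not recovered. Theorem~\ref{thm:main} does not claim that an exact
minimizer is a double in every admissible class. In
Theorems~\ref{thm:turan} and~\ref{thm:minor}, the order of the ends is
determined only asymptotically, by Corollary~\ref{cor:power}.

The ends listed above are the spectral extremal graphs of
Nikiforov~\cite{NikiforovTuran}, Tait and Tobin~\cite{TaitTobin}, and
Tait~\cite{Tait}. The plan of first finding two ends and then showing
that their connection is a path appears in \cite{LTW}. From \cite{CCZ} we
take a transfer inequality, the use of an antisymmetric test vector, and
the Schur reduction for two rooted ends. Proposition~\ref{prop:splitting}
is a discrete form of the double-well splitting formula;
see \cite{Harrell} for Schr\"odinger operators and \cite{LLY} for graphs
with large potentials.

The proof has three steps. Section~\ref{sec:wells} shows that any connected
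graph with a very small gap contains two distant subgraphs of almost full
spectral radius. The tool is a bound on the Wronskian of the Perron
vectors of $G$ and of a vertex-deleted subgraph.
Section~\ref{sec:ends} assigns to each rooted graph a number $w_n$ that
approximates the gap of its double. It shows that two different ends give
at least the geometric mean of their numbers, up to a small error.
Section~\ref{sec:global} compares a minimizer with the doubles of its own
ends, which requires no knowledge of the extremal graphs of the class.
The resulting problem involves one end only, so local changes become
useful again. We solve it in Section~\ref{sec:rigidity} for
Theorems~\ref{thm:turan} and~\ref{thm:minor}.
Section~\ref{sec:degree} proves Theorem~\ref{thm:degree}.

Graphs are simple, logarithms have base $e$, and $A$ denotes the adjacency
matrix of the graph under discussion. We identify a vertex set with the
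subgraph it induces. For $\lambda\ge2$ put
\[
 \theta(\lambda)=\arcosh(\lambda/2),\qquad q(\lambda)=e^{-\theta(\lambda)}.
\]
Thus $\lambda=q+q^{-1}$, $q\le2/\lambda$, and
$\theta=\log\lambda-\log(1+q^2)$. For $\lambda<2$ set $\theta(\lambda)=0$.

\section{Two wells and a distance bound}
\label{sec:wells}

The first lemma is essentially \cite[Lemma~6.4]{CCZ}.

\begin{lemma}[Transfer]
\label{lem:transfer}
Let $v_0\dots v_D$ be a path in a graph, let $z\ge0$ be a vector, and let
$\lambda\ge2$, $q=q(\lambda)$. If $(Az)(v_i)\le\lambda z(v_i)$ for $i<D$, then
\[
 z(v_D)\le q^{-D}(1+q^2+\dots+q^{2D})\,z(v_0).
\]
\end{lemma}

\begin{proof}
Put $d_0=z(v_0)$ and $d_i=z(v_i)-qz(v_{i-1})$. The hypothesis gives
$d_{i+1}\le q^{-1}d_i$, so $d_i\le q^{-i}z(v_0)$. Now use
$z(v_D)=\sum_iq^{D-i}d_i$.
\end{proof}

\begin{lemma}[Wronskian bound]
\label{lem:wronskian}
Let $x>0$ and $y$ be vectors on a finite graph, and let $u$ be a vertex. Put
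\[
 \dv(v)=x_v(Ay)_v-y_v(Ax)_v,\qquad \delta=\sum_{v\ne u}|\dv(v)|.
\]
Then $\sum_v\dv(v)=0$, and $|x_ay_b-x_by_a|\le\delta$ for every edge $ab$.
If $x\ge\mu>0$ on a connected set $K$, then $y/x$ varies by at most
$(|K|-1)\delta/\mu^2$ on $K$.
\end{lemma}

\begin{proof}
The first claim is the symmetry of $A$. Let $h=y/x$, suppose $h_a<h_b$,
and put $U=\{v:h_v\le h_a\}$. Then
\[
 \sum_{v\in U}\dv(v)=
 \sum_{\substack{v\in U,\ v'\notin U\\ v\sim v'}}x_vx_{v'}(h_{v'}-h_v)
 \ge x_ay_b-x_by_a>0.
\]
The sum over the complement of $U$ has the same absolute value, and one of
the two sets omits $u$. This proves the edge bound. For the last claim,
divide by $x_ax_b$ and add along a path in $K$.
\end{proof}

For a connected graph $G$ of order $n$, write $R=\lambda_1(G)$,
$\beta=\lambda_2(G)$ and $g=R-\beta$, and let $x$ be the positive unit
Perron vector. For each vertex $u$, fix a nonnegative unit eigenvector
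$z^u$ of $G-u$ with eigenvalue $\rho(G-u)$, and extend it by zero at $u$.
Interlacing gives $\beta\le\rho(G-u)<R$. Taking the inner product of
$Az^u$ with $x$ gives
\begin{equation}
 x_u\,(Az^u)_u=(R-\rho(G-u))\langle x,z^u\rangle\le g.
 \label{eq:deletion}
\end{equation}

\begin{theorem}[Two wells]
\label{thm:wells}
If $g<n^{-10}$, then $G$ has connected induced subgraphs $U_1,U_2$ at
distance $d\ge2$ such that
\begin{equation}
 \rho(U_i)\ge R-n^{-2},\qquad
 \log(1/g)\le(d-1)\theta(R)+11\log n.
 \label{eq:wells}
\end{equation}
Moreover, $x\ge n^{-3}$ on $U_1$, and $z^u\ge n^{-3}$ on $U_2$ for some
$u\in U_1$.
\end{theorem}

\begin{proof}
Let $u$ maximize $x$, and put $z=z^u$. Let $U_1$ be the component of
$\{v:x_v\ge n^{-3}\}$ containing $u$. Let $U_2$ be a component of
$\{v:z_v\ge n^{-3}\}$ containing a maximum of $z$.

The restriction $y$ of $x$ to $U_1$ has $\|y\|^2\ge1/n$, and
\[
 R\|y\|^2-\langle y,Ay\rangle
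 =\sum_{\substack{a\in U_1,\ b\notin U_1\\a\sim b}}x_ax_b
 \le\sum_{b:\,x_b<n^{-3}}Rx_b^2\le n^{-4}.
\]
Hence $\rho(U_1)\ge R-n^{-3}$. The same calculation in $G-u$ gives
$\rho(U_2)\ge\beta-n^{-3}\ge R-n^{-2}$.

Apply Lemma~\ref{lem:wronskian} to $x$ and $z$. By \eqref{eq:deletion},
$\delta\le g$. Since $z_u=0$, we obtain $z/x\le(n-1)n^6g$ on $U_1$.
If $b$ is adjacent to $a\in U_1$, then
$z_b\le g/x_a+x_bz_a/x_a\le n^7g$. Thus $z\le n^7g<n^{-3}$ on $U_1$ and
its neighbors, and $d\ge2$.

Let $v_0\dots v_d$ be a shortest path from $U_1$ to $U_2$. Its subpath
$v_1\dots v_d$ avoids $u$. Lemma~\ref{lem:transfer}, with
$\lambda=\max(R,2)$, gives
\[
 n^{-3}\le z(v_d)\le n\,e^{(d-1)\theta(R)}z(v_1)
 \le n^8e^{(d-1)\theta(R)}g.\qedhere
\]
\end{proof}

Doubles give a matching bound in the other direction.

\begin{lemma}
\label{lem:double}
If $H$ is connected, $|H|=k\le n/2$ and $\rho(H)>2$, then
\[
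 g(D_n(H,a))\le8\exp\bigl(-(n-2k)\theta(\rho(H))\bigr).
\]
\end{lemma}

\begin{proof}
Let $x_0,\dots,x_L$ be the Perron coordinates on the joining path, where
$L=n-2k+1$, and put $\theta=\theta(R)\ge\theta(\rho(H))$. By symmetry,
$x_0^2\le1/2$ and
\[
 x_j=x_0\frac{\cosh((L/2-j)\theta)}{\cosh(L\theta/2)}
 \le\sqrt2\,e^{-j\theta}\qquad(j\le L/2).
\]
Let $y$ equal $x$ on one half of the graph, $-x$ on the other, and zero at
the middle vertex if there is one. Then $y\perp x$.
For odd $L$, we have $\|y\|=1$ and
$\langle y,(R-A)y\rangle=4x_{(L-1)/2}^2$.
For even $L$, we have $\|y\|^2\ge2/3$ and
$\langle y,(R-A)y\rangle=2x_{L/2-1}x_{L/2}$.
In both cases the Rayleigh principle gives $g\le8e^{-(L-1)\theta}$.
\end{proof}

\section{Rooted ends joined by a path}
\label{sec:ends}

In this section and the next, $n$ is large and implied constants are
absolute. We write $X\approx Y$ for $X=(1+O(e^{-n}))Y$.
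An \emph{end} is a connected rooted graph $(H,a)$ with
\[
 k=|H|\le n/10,\qquad \rho(H)\ge n^{1/3}.
\]
Let $H^\infty$ be obtained by attaching an infinite ray at $a$.
Let $\mathbf b$ be the indicator vector of the neighbors of $a$ in $H$,
put $\sigma=\rho(H-a)$, and define
\[
 S(\lambda)=\lambda-\langle\mathbf b,(\lambda-A_{H-a})^{-1}\mathbf b\rangle
 \qquad(\lambda>\sigma).
\]
This function increases to infinity and vanishes at $\rho(H)$.
Hence $S(r)=q(r)$ for a unique $r>\rho(H)$. Write $q=q(r)$.
The vector equal to $1$ at $a$, to $(r-A_{H-a})^{-1}\mathbf b$ on $H-a$, and
to $q,q^2,\dots$ along the ray is a positive eigenvector of $H^\infty$.
Let $\varphi$ be its unit multiple. Differentiation gives
\begin{equation}
 \varphi(a)^{-2}=(S-q)'(r).
 \label{eq:mass}
\end{equation}
Since $\varphi>0$, the adjacency operator of $H^\infty$ has norm $r$, and
each finite subgraph has spectral radius less than $r$. The ray carries
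squared mass at most $\varphi(a)^2$, so $\max_H\varphi^2\ge1/(k+1)$.
The Rayleigh quotient of $\varphi|_H$ gives
\begin{equation}
 0<r-\rho(H)\le2q\,\varphi(a)^2.
 \label{eq:ray-shift}
\end{equation}
Define
\begin{equation}
 w=w_n(H,a)=2(1-q^2)\,\varphi(a)^2q^{\,n-2k}.
 \label{eq:w}
\end{equation}
This number is unchanged if the first ray vertex is added to $H$ and made
the root.

\begin{lemma}[Linearization]
\label{lem:linear}
Let $I=[r-r^{-n/2},r+r^{-n/2}]$. For every $\lambda\in I$, one has
$\lambda>\sigma$ and
\[
 \tau(\lambda):=
 \frac{S(\lambda)-q(\lambda)}{q(\lambda)^{-1}-S(\lambda)}\,
 q(\lambda)^{-(n-2k+1)}\approx\frac{2(\lambda-r)}w.
\]
\end{lemma}

\begin{proof}
Adjacent coordinates of $\varphi$ have ratio at most $r$, so
$\varphi(a)\ge(k+1)^{-1/2}r^{1-k}$. Let $z$ be a nonnegative unit
$\sigma$-eigenvector of $H-a$. For the same reason,
$\langle\mathbf b,z\rangle\ge k^{-1/2}r^{2-k}$. As in \eqref{eq:deletion},
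\[
 r-\sigma\ge\varphi(a)\langle\mathbf b,z\rangle
 \ge\frac{r^{3-2k}}{k+1}\ge r^{-n/5}.
\]
We have $S'(\lambda)=1+\sum_jc_j(\lambda-\sigma_j)^{-2}$, with $c_j\ge0$
and $\sigma_j\le\sigma$. Each summand, and also $-q'(\lambda)$, varies on
$I$ by a factor $1+O(r^{-3n/10})$. Thus \eqref{eq:mass} gives
\[
 S(\lambda)-q(\lambda)\approx(\lambda-r)\varphi(a)^{-2}=O(r^{1-3n/10}).
\]
It follows that $q(\lambda)^{-1}-S(\lambda)\approx q^{-1}-q$. Finally,
$q(\lambda)^m\approx q^m$ for $0\le m\le n$.
\end{proof}

\begin{proposition}[Splitting formula]
\label{prop:splitting}
Every end satisfies $g(D_n(H,a))\approx w_n(H,a)$.
Let $G$ be the graph of order $n$ obtained by joining the roots of two
ends $(H_1,a_1)$ and $(H_2,a_2)$ by a path. If $g\le R^{-3n/5}$, then
\begin{equation}
 |r_1-r_2|<g,\qquad g\ge(1-O(e^{-n}))\sqrt{w_1w_2},
 \label{eq:geometric-mean}
\end{equation}
where subscripts refer to the two ends.
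\end{proposition}

\begin{proof}
We start with $G$. Its path has $L=n-k_1-k_2+1\ge4n/5$ edges.
Restricting $\varphi_i$ to $H_i$ and the first $L$ ray vertices gives
$R\ge r_i-q(r_i)^{2L}$. By the assumption on $g$,
\[
 \beta\ge r_i-r_i^{-n/2}>\rho(H_i-a_i).
\]
The graph $G-a_1$ is the disjoint union of $H_1-a_1$ and a finite subgraph
of $H_2^\infty$. Since $\beta\le\rho(G-a_1)$, we get $\beta<r_2$.
Similarly $\beta<r_1$. Thus $\beta$ and $R$ both lie in $I_1\cap I_2$.

Let $\lambda\in\{\beta,R\}$ and $q=q(\lambda)$. A $\lambda$-eigenvector is
determined by its values $y_j=cq^j+c'q^{L-j}$ on the path.
The equations at the roots are $S_1(\lambda)y_0=y_1$ and
$S_2(\lambda)y_L=y_{L-1}$, or
\[
 (S_1-q)c=(q^{-1}-S_1)q^Lc',\qquad (S_2-q)c'=(q^{-1}-S_2)q^Lc.
\]
Their determinant vanishes, so $\tau_1(\lambda)\tau_2(\lambda)=1$.
By Lemma~\ref{lem:linear},
\begin{equation}
 (\lambda-r_1)(\lambda-r_2)\approx w_1w_2/4.
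 \label{eq:secular}
\end{equation}

Suppose $R<r_1$. The Perron vector then has $y_1<qy_0$, and the path
recurrence gives $y_L<qy_{L-1}$. Hence $S_2(R)>1$ and $R>r_2$, contrary to
\eqref{eq:secular}. Therefore $\beta<r_i<R$ for both $i$, which proves the
first inequality. Write $g=(R-r_i)+(r_i-\beta)$ for $i=1,2$.
Cauchy--Schwarz and \eqref{eq:secular} give
\[
 g\ge\sqrt{(R-r_1)(R-r_2)}+\sqrt{(r_1-\beta)(r_2-\beta)}\approx\sqrt{w_1w_2}.
\]
For a double, this inequality is an equality. The hypothesis
$g\le R^{-3n/5}$ then holds by Lemma~\ref{lem:double}, since
$R\le\rho(H)+2$.
\end{proof}

\section{The global comparison}
\label{sec:global}

Let $\cG$ be admissible. It contains all trees and all doubles of its
members. Adding a leaf shows that $s$ is increasing, and stars give
$s(k)\ge\sqrt{k-1}$.

We will use the following form of the Rayleigh principle. Suppose a graph
has a positive unit eigenvector with eigenvalue $r$, and a set carrying
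squared mass $\mu<1$ is deleted. The spectral radius $\rho'$ of the
remaining graph satisfies
\begin{equation}
 \rho'\ge r\,\frac{1-2\mu}{1-\mu}.
 \label{eq:remove-mass}
\end{equation}
Deleting a vertex of minimum Perron coordinate shows that $s(k)/(k-1)$ is
nonincreasing.

\subsection{The value of the minimum}

\begin{lemma}
\label{lem:range}
If $n\log\lambda\ge\Psi_n-n$, then $\lambda^2=\Omega(n/\log n)$ and
$n\theta(\lambda)=n\log\lambda-O(\log n)$.
If $f(k)\ge\Psi_n-n$, then $k=O(n/\log n)$.
\end{lemma}

\begin{proof}
Put $k_0=\lceil n/\log n\rceil$. Then
$\Psi_n\ge f(k_0)\ge n\log s(k_0)-3n$. The first hypothesis gives
$\lambda\ge e^{-4}\sqrt{k_0-1}$, and
$0\le\log\lambda-\theta(\lambda)\le4/\lambda^2$.
If $k\ge k_0$ satisfies the second hypothesis, then
\[
 \frac{2n}3\cdot\frac k{k_0}\le2k\log s(k)
 \le4n+n\log\frac{s(k)}{s(k_0)}\le4n+n\log\frac{2k}{k_0}.
\]
Hence $k/k_0$ is bounded.
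\end{proof}

Doubling a graph of spectral radius $s(k)$, where $k$ maximizes $f$, and
applying Lemmas~\ref{lem:double} and~\ref{lem:range}, we obtain
\begin{equation}
 \log(1/g_n)\ge\Psi_n-O(\log n).
 \label{eq:competitor}
\end{equation}
Fix a minimizer $G$, and take $U_1,U_2$ from Theorem~\ref{thm:wells}.
Let $P=v_0\dots v_d$ be a shortest path from $U_1$ to $U_2$.
Put $U=U_1\cup U_2$, and let $Z$ be the set of vertices outside $U\cup P$.

\begin{lemma}[Bounded defect]
\label{lem:defect}
We have $\log(1/g)=\Psi_n+O(\log n)=d\log R+O(\log n)$. Moreover,
\[
 R^2=\Omega(n/\log n),\qquad |U_i|=O(n/\log n),\qquad
 |Z|+\bigl||U_1|-|U_2|\bigr|=O(1).
\]
\end{lemma}

\begin{proof}
Put $k=\min_i|U_i|$ and $E=|Z|+\bigl||U_1|-|U_2|\bigr|$, so that
$n-2k=d-1+E$. By \eqref{eq:wells} and \eqref{eq:competitor},
\begin{align*}
 \Psi_n\ge f(k)&\ge(d-1+E)\log R-O(1)\\
 &\ge\log(1/g)+E\log R-O(\log n)\ge\Psi_n+E\log R-O(\log n).
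\end{align*}
Thus all terms of this chain agree up to $O(\log n)$, and
$E\log R=O(\log n)$. Lemma~\ref{lem:range}, applied to $R$ and $k$,
completes the proof.
\end{proof}

In particular, $d\sim n$ and $g\le R^{-3n/5}$.

\subsection{Removing the remaining vertices}

We must still exclude vertices of $Z$ that lie far from $U$.
Call $y$ a \emph{test vector} if it is $x$ or one of the vectors $z^u$.
It satisfies an eigenvalue equation with some $\lambda_y\in[\beta,R]$ at
all but at most one vertex, and $\beta y\le Ay$ everywhere.
A vertex of $Z$ has at most three neighbors on $P$. Therefore all vertices
at distance at least two from $U$ have degree $O(1)$.
Induction on $m\ge1$ gives
\begin{equation}
 y_v\le n^{-(m-1)/3}\qquad\text{whenever }\dist(v,U)\ge m.
 \label{eq:decay}
\end{equation}

Since $|Z|=O(1)$, there is an integer $j$ with $2\le j=O(1)$ such that no
vertex of $Z$ has distance from $U$ in $[j,9j+50]$.
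Let $H_i$ be the ball of radius $j$ about $U_i$, with roots $a_1=v_j$ and
$a_2=v_{d-j}$. These are ends in $\cG$, and $|H_i|=|U_i|+O(1)$.
Define $r_i,\varphi_i,w_i$ as in Section~\ref{sec:ends}.

\begin{lemma}[Comparison with the rays]
\label{lem:comparison}
We have $|R-r_i|\le n^{-10}$. For every test vector $y$, the ratio
$y/\varphi_i$ varies by at most $n^{-2}$ on $H_i$.
\end{lemma}

\begin{proof}
Let $B$ be the ball of radius $9j+49$ about $U_i$. It consists of $H_i$
and a pendant path at $a_i$. It is an induced subgraph of both $G$ and
$H_i^\infty$, and in each of them a single edge leaves it, at the last
vertex of that path. Compute the function $\dv$ of
Lemma~\ref{lem:wronskian} in $B$, for $\varphi_i$ and a test vector $y$.
Apart from the exceptional vertex of $y$, it equals
$(\lambda_y-r_i)\varphi_i(v)y_v$, with an additional term at the last
vertex. By \eqref{eq:decay}, that term has absolute value at most
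$n^{-3j-16}$.

Theorem~\ref{thm:wells} supplies a test vector $y^*$ that is at least
$n^{-3}$ on $U_i$ and has no exceptional vertex in $B$.
It is positive on $B$ and at least $n^{-3-j}$ on $H_i$. Its inner product
with $\varphi_i$ on $B$ is therefore at least $n^{-4-j}$.
Since $\dv$ has sum zero, $|\lambda_{y^*}-r_i|\le n^{-2j-12}$.
This proves the first claim. It also shows that
Lemma~\ref{lem:wronskian} applies to $\varphi_i$ and any test vector with
$\delta\le n^{-2j-11}$.

Use that lemma first with $y^*$ as the positive vector. The ratio
$\varphi_i/y^*$ varies by at most $n^{-4}$ on $H_i$, and its maximum there
is at least $n^{-1/2}$. Hence $\varphi_i\ge n^{-4-j}$ on $H_i$.
A second application, with $\varphi_i$ as the positive vector, proves the
remaining claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is in Lemma~\ref{lem:defect}. That lemma and \eqref{eq:wells}
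also give the estimates in part (2).

For a test vector put $c_i(y)=y(a_i)/\varphi_i(a_i)$.
By \eqref{eq:decay}, its squared mass outside $H_1\cup H_2$ is $o(1)$.
Lemma~\ref{lem:comparison} therefore gives $c_1(y)^2+c_2(y)^2=1+o(1)$.
The two sides now play the same role, so we may assume $c_1(x)\ge2/3$.
For $z=z^{a_1}$ we have $c_1(z)=0$, and hence $c_2(z)=1+o(1)$.

Put $L=d-2j$ and $q=q(R)$. Apply \eqref{eq:deletion} at $a_1$, and
Lemma~\ref{lem:transfer} to $v_{j+1}\dots v_{d-j}$. This gives
\[
 g\ge x(a_1)z(v_{j+1})\ge(1-q^2)q^{L-1}x(a_1)z(a_2)
 \ge\tfrac12\,\varphi_1(a_1)\varphi_2(a_2)q^{L-1}.
\]
Let $m$ count the vertices outside $H_1\cup H_2\cup P$. Then
$n-|H_1|-|H_2|=L-1+m$. Since $|R-r_i|\le n^{-10}$, definition
\eqref{eq:w} turns the last bound into
\[
 g\ge\tfrac15\,q^{-m}\sqrt{w_1w_2}.
\]
Both doubles $D_n(H_i,a_i)$ belong to $\cG$. By minimality and
Proposition~\ref{prop:splitting}, $w_i\ge(1-O(e^{-n}))g$.
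As $q=o(1)$, we conclude that $m=0$. Thus $G$ consists of the two ends and
the path between their roots, proving part (2).

Now \eqref{eq:geometric-mean} applies to $G$. Together with the lower
bounds on $w_1$ and $w_2$, it gives $w_1\approx w_2\approx g$.
This proves part (3).
\end{proof}

The proof also shows that each end of a minimizer satisfies
\begin{equation}
 w_n(H_i,a_i)\le(1+O(e^{-n}))\,w_n(H',a')
 \quad\text{for every end }(H',a')\text{ in }\cG.
 \label{eq:optimal}
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
Write $k=\kappa n/(2\log n)$. By Lemma~\ref{lem:range}, if
$f(k)\ge\Psi_n-n$, then $k\to\infty$ and $\kappa$ is bounded.
Under these two conditions,
\[
 \frac{f(k)}n=\log c+\alpha\log\frac n{2\log n}+\alpha(\log\kappa-\kappa)+o(1).
\]
The function $\log\kappa-\kappa$ has its unique maximum $-1$ at $\kappa=1$.
Apply Theorem~\ref{thm:main}.
\end{proof}

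\section{Rigidity of the ends}
\label{sec:rigidity}

We refer to the settings of Theorems~\ref{thm:turan} and~\ref{thm:minor}
as the \emph{dense} and \emph{sparse} cases. Constants may now depend on
the class.

In the dense case we use two known results. Nikiforov's spectral
Erd\H{o}s--Stone theorem~\cite{NikiforovESB} gives $s(k)\sim(1-1/p)k$.
By Erd\H{o}s and Simonovits~\cite{ErdosSimonovits}, there is $\eta>0$ such
that every $F$-free graph of large order $k$ and minimum degree at least
$(1-1/p-\eta)k$ is $p$-partite.

In the sparse case, the members of $\cM$ have bounded average
degree~\cite{Mader}, and hence orientations of bounded outdegree.
Writing $A$ as the matrix of such an orientation plus its transpose, as in
\cite{Hayes}, shows that a member of maximum degree $D$ has spectral
radius $O(\sqrt D)$. Fix $N$ with $K_{t+1,N}\notin\cM$.

\begin{lemma}
\label{lem:sparse-stability}
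In the sparse case, $s(k)\sim\sqrt{tk}$. If $K\in\cM$ has order
$k\to\infty$ and $\rho(K)\sim\sqrt{tk}$, then some $t$ vertices of $K$ have
$(1-o(1))k$ common neighbors.
\end{lemma}

\begin{proof}
The graph $K_{t,k-t}$ gives the lower bound. For any $K\in\cM$ of order
$k$, the set $B$ of vertices of degree greater than $k/\log k$ has size
$O(\log k)$. At most $N|B|^{t+1}$ vertices have more than $t$ neighbors in
$B$. Delete their edges to $B$, the edges inside $B$, and the edges not
meeting $B$. The deleted graph has norm $o(\sqrt k)$.
Each $v\notin B$ now has a neighborhood $B_v\subseteq B$ of size at most
$t$, and the new spectral radius $\rho'$ satisfies
\[
 \rho'^{\,4}\le\sum_{v,v'\notin B}|B_v\cap B_{v'}|^2\le t^2k^2.
\]
This proves the upper bound. If $\rho'\sim\sqrt{tk}$, then
$|B_v\cap B_{v'}|=t$ for all but $o(k^2)$ pairs. Averaging over $v$ proves
the last claim.
\end{proof}

Thus Corollary~\ref{cor:power} applies, with $\alpha=1$ in the dense case
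and $\alpha=1/2$ in the sparse case.

\subsection{The core of an end}

Let $(H,a)$ be an end of a minimizer. Move its root two steps along the
joining path. This preserves \eqref{eq:near-extremal} and
\eqref{eq:optimal}, and ensures that $\varphi(a)\le q^2$.
With $k=|H|$ and $\theta=\theta(r)$, we have
\[
 k\sim\frac n{2\log n},\qquad r\sim s(k),\qquad \theta\sim\alpha\log n.
\]
Fix a sufficiently small $\eps>0$, and put
\[
 \xi_v=k\varphi(v)^2/\alpha,\qquad
 X=\{v\in H:\xi_v<1-\eps\},\qquad K=H-X.
\]
Then $a\in X$ and $n\varphi(v)^2=(2+o(1))\theta\xi_v$.
We call $K$ the \emph{core}. Implied constants may depend on $\eps$, except
in $O(\sqrt\eps)$. Deleting vertices with small Perron coordinates is a
standard device; see, for example, \cite{KLM}.

\begin{lemma}
\label{lem:light}
We have $|X|=O(1)$. For every $Y\subseteq X$,
\begin{equation}
 n\log\frac r{\rho(H-Y)}\le(2+o(1))\,\theta\sum_{v\in Y}\xi_v+o(1).
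 \label{eq:light}
\end{equation}
In particular, $\rho(K)\sim r$.
\end{lemma}

\begin{proof}
The ray has squared mass $O(q^6)=o(1/n)$. For $Y\subseteq X$ of bounded
size, \eqref{eq:light} follows by deleting $Y$ and the ray in
\eqref{eq:remove-mass}. Combining it with \eqref{eq:near-extremal} gives
\[
 \Psi_n\ge(n-2k+2|Y|)\log\rho(H-Y)\ge\Psi_n-C\log n+\eps\theta|Y|
\]
for large $n$, where $C$ is absolute. This fails if $|Y|$ is a fixed
integer greater than $3C/\eps$. Hence $X$ has no subset of that size.
\end{proof}

\begin{lemma}[Shape of the core]
\label{lem:core}
The core is connected and has the following form.
\begin{enumerate}
\item In the dense case, $K$ is $p$-partite, its parts have order
$(1/p+O(\sqrt\eps))k$, and each vertex has $O(\sqrt\eps)k$ nonneighbors
outside its own part.
\item In the sparse case, $V(K)=T\cup W$, where $|T|=t$ and all edges
between $T$ and $W$ are present. The graph induced by $W$ has maximum
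degree less than $N$, and $\varphi=(2t)^{-1/2}+o(1)$ on $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the dense case put $\mu=\sqrt{(1-\eps)/k}$. Since $\varphi\ge\mu$ on $K$,
\[
 \sum_{v\in K}(\varphi(v)-\mu)^2\le1-|K|\mu^2=\eps+o(1).
\]
For $v\in K$, the eigenvalue equation and Cauchy--Schwarz give
\[
 r\mu\le(\deg_K(v)+|X|)\mu+\sqrt{(\eps+o(1))k}.
\]
Thus $K$ has minimum degree at least $(1-1/p-2\sqrt\eps)k$, and so is
$p$-partite. The other assertions follow from this degree bound.

In the sparse case, Lemma~\ref{lem:sparse-stability} gives a $t$-set
$T\subseteq K$ whose common neighborhood $W$ in $K$ has $(1-o(1))k$
vertices. Every vertex of $H-T$ has fewer than $N$ neighbors in $W$, and
therefore has degree $o(k)$. Hence the adjacency operator of $H^\infty$
differs by $o(\sqrt k)$ in norm from that of the complete bipartite graph
between $T$ and $W$. The latter has a single positive eigenvalue,
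$\sqrt{t|W|}\sim r$, so $\varphi$ is within $o(1)$ of its unit Perron
vector. In particular, $\varphi=(2t)^{-1/2}+o(1)$ on $T$, and
$\varphi=o(1)$ uniformly outside $T$.

Let $Y=K\setminus(T\cup W)$. For $v\in Y$, the bound $\xi_v\ge1-\eps$ gives
$r\varphi(v)\ge(t-\frac12)(2t)^{-1/2}$. The neighbors of $v$ in $T$
contribute at most $(t-1)(2t)^{-1/2}+o(1)$ to this sum. Hence the degree of
$v$ tends to infinity, uniformly over $Y$. Only $O(1)$ of its neighbors
lie outside $Y$. Since members of $\cM$ have bounded average degree, $Y$
is empty.
\end{proof}

\begin{lemma}[Single attachment]
\label{lem:attachment}
The graph $H^\infty$ consists of $K$ and a ray attached at one vertex $b$.
In the sparse case, $b\in W$.
\end{lemma}

\begin{proof}
Take any $b'\in K$, with $b'\in W$ in the sparse case, and let
$r',\varphi'$ belong to the end $(K,b')$. We claim that
$k\varphi'(b')^2/\alpha\le5/2$. In the dense case this follows from
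$r'^2\varphi'(b')^2\le\deg_K(b')+1$ and $p/(p-1)\le2$.
In the sparse case, vertices of $W$ have bounded degree, so
$\varphi'=O(1/r)$ on $W$. Thus $r'\varphi'(b')\le\sqrt t+o(1)$, which proves
the claim.

Compare $(H,a)$ with $(K,b')$ in \eqref{eq:optimal}. We have $r'>\rho(K)$
and $d\theta/d\log\lambda=1+o(1)$ in the relevant range. Hence
\eqref{eq:w} and \eqref{eq:light} give
\begin{equation}
 \log\xi_a+2\theta|X|\le(2+o(1))\,\theta\sum_{v\in X}\xi_v+\log(5/2)+o(1).
 \label{eq:attachment}
\end{equation}
Let $u_0u_1\dots u_\ell$ be a shortest path from $K$ to $a=u_\ell$, and put
$\zeta=r^2\xi_{u_1}$. The eigenvalue equations give
\begin{equation}
 \xi_a\ge\zeta r^{-2\ell},\qquad
 \sqrt\zeta\ge\sum_{v\in K,\ v\sim u_1}\sqrt{\xi_v}\ge\sqrt{1-\eps}.
 \label{eq:zeta}
\end{equation}
For $i\ge2$, the vertex $u_i$ has $O(1)$ neighbors, none in $K$.
Thus $\theta\xi_{u_i}=O(\theta/r^2)=o(1)$. The $|X|-\ell$ vertices of $X$
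off the path have $\xi_v<1-\eps$. Since $\theta=\log r-o(1)$,
inequality \eqref{eq:attachment} implies
\[
 \log\zeta+\eps\theta(|X|-\ell)\le(2+o(1))\,\theta\xi_{u_1}+\log(5/2)+o(1).
\]
If $\xi_{u_1}\ge\theta^{-2}$, then $\log\zeta\ge(2-o(1))\theta$, which is
impossible because $\xi_{u_1}<1-\eps$. Hence $\theta\xi_{u_1}=o(1)$.
It follows that $|X|=\ell$ and $\zeta<3$. By \eqref{eq:zeta}, $u_1$ has
exactly one neighbor $b=u_0$ in $K$, and $\xi_b<3$. In the sparse case this
excludes $b\in T$.
\end{proof}

\subsection{Local comparisons}

From now on the end is $(K,b)$, and $k=|K|$. If $(K',b')$ is another end
of order $k$ in $\cG$, then \eqref{eq:optimal} gives
\begin{equation}
 (n-2k)\bigl(\theta(r')-\theta(r)\bigr)
 \le2\log\frac{\varphi'(b')}{\varphi(b)}+O(r^{-2}).
 \label{eq:local}
\end{equation}
In all comparisons below, $\varphi(b)^2$ and $\varphi'(b')^2$ are $O(1/k)$.
Inequality \eqref{eq:local} excludes the following two situations.
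\begin{itemize}
\item[(A)] $r'-r=\Omega(1/k)$ and $\varphi'(b')/\varphi(b)\le1+O(1/r)$.
\item[(B)] $K'=K$ and $\varphi'(b')/\varphi(b)\le1-\Omega(1/r)$.
\end{itemize}
In (A), the left side of \eqref{eq:local} is $\Omega(r^{-1}\log n)$.
In (B), \eqref{eq:ray-shift} gives $|r'-r|=O(1/(kr))$, so the left side is
$o(1/r)$ in absolute value. Note that adding an edge $uv$ to $K$ raises
$r$ by at least $2\varphi(u)\varphi(v)=\Omega(1/k)$.

By \eqref{eq:ray-shift} and \eqref{eq:geometric-mean}, the two cores of a
minimizer also satisfy
\begin{equation}
 |\rho(K^{(1)})-\rho(K^{(2)})|=O(1/(kr)).
 \label{eq:two-cores}
\end{equation}
Suppose that both lie in the same one of the sequences $T_p(m)$,
$K_t\vee P_m$ and $K_t\vee\overline{K_m}$. In each sequence, the next graph
is obtained by adding a vertex whose neighbors have unit Perron
coordinates of total $\Omega(1)$. Compression to the old Perron vector and
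the new vertex shows that the spectral radius rises by $\Omega(1/r)$.
Thus \eqref{eq:two-cores} forces the two cores to have equal order.

\begin{proof}[Proof of Theorem~\ref{thm:turan}]
Suppose an edge $uv$ between different parts of $K$ is missing.
Put $K'=K+uv$ and $b'=b$, and let $A'$ be the adjacency operator of
$K'^{\infty}$. All coordinates of $\varphi$ and $\varphi'$ are
$O(k^{-1/2})$, by Cauchy--Schwarz in the eigenvalue equations. Hence
$r'-r=O(1/k)$ and $\|(A'-r)\varphi\|=O(k^{-1/2})$.
A complete multipartite graph has one positive eigenvalue. The missing
edges and the ray have total norm $O(\sqrt\eps)k$, so the spectrum of $A'$
on $\varphi'^{\perp}$ lies below $r/2$. Therefore
$\|\varphi'-\varphi\|=O(k^{-3/2})$. The equations at $b$ give
\[
 r'\varphi'(b)-r\varphi(b)=O(k^{-1/2}),\qquad r\varphi(b)=\Omega(k^{1/2}).
\]
This is situation (A). Hence $K$ is complete $p$-partite.

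Let its parts have orders $n_1,\dots,n_p$, with $b$ in part $j$.
Put $m_j=n_j+q^2$, and $m_i=n_i$ for $i\ne j$. Solving the eigenvalue
equations shows that $\varphi$ is proportional to $1/(r+m_i)$ on part $i$,
with an additional factor $1+q^2$ at $b$. Consequently
\begin{equation}
 \sum_i\frac{m_i}{r+m_i}=1,\qquad
 \varphi(b)^2=(1+O(k^{-2}))\frac{(r+n_j)^{-2}}{\sum_in_i(r+n_i)^{-2}}.
 \label{eq:multipartite}
\end{equation}
If two parts differ by at least two, move a vertex other than $b$ from the
larger to the smaller. At fixed $r$, strict concavity shows that the first
sum increases by $\Omega(k^{-2})$, and the increase is $O(k^{-1})$.
The derivative of that sum in $r$ is negative and of order $1/k$.
Thus $r'-r$ is $\Omega(1/k)$ and $O(1)$. By the second formula, this is
situation (A). Hence $K=T_p(k)$.

If $b$ is not in a largest part, moving the root to such a part changes
$r$ by $O(k^{-2})$. By \eqref{eq:multipartite}, this is situation (B).
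Finally, the two cores have equal order by \eqref{eq:two-cores}.
\end{proof}

For the class of all connected graphs, $s(k)=k-1$ and the same argument
gives a core of minimum degree $(1-O(\sqrt\eps))k$. The edge-addition step
makes it complete, and \eqref{eq:two-cores} balances the two cores.
This is another proof of the theorem of \cite{LTW}.

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Suppose $u,u'\in T$ are nonadjacent, and take $v\in W$.
Contracting $uv$ shows that $K-v+uu'\in\cM$. The vertex $v$ and the ray
carry squared mass $O(1/k)$, so the restriction of $\varphi$ gives
\[
 s(k-1)\ge r-O(r/k)+2\varphi(u)\varphi(u')=r+1/t-o(1).
\]
With \eqref{eq:near-extremal}, this yields
$f(k-1)\ge\Psi_n+\Omega(n/r)$, a contradiction.
Thus $K=K_t\vee Q$, where $Q$ has order $m=k-t$ and bounded degree.

Consider any join of this form with root $b\in Q$. Let $\psi$ be the
multiple of $\varphi$ equal to $1/t$ on $K_t$. On $Q$ it equals
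$(r-A_Q-qe_be_b^{\mathsf T})^{-1}\mathbf 1$, so
\[
 \psi(v)=r^{-1}\bigl(1+\deg_Q(v)/r+O(r^{-2})\bigr)\qquad(v\in Q).
\]
The equation at a vertex of $K_t$ gives $r^2=tm+O(r)$. Normalizing, we obtain
\begin{equation}
 \varphi(b)^2=\frac{1+2\deg_Q(b)/r+O(r^{-2})}{r^2/t+m+4|E(Q)|/r}
 =\frac{1+O(1/r)}{2m}.
 \label{eq:join}
\end{equation}
If an edge could be added to $Q$ without leaving $\cM$, the second
expression would give situation (A). Hence $K$ is edge-maximal.
If $b$ did not have minimum degree in $Q$, moving the root would change $r$
by $O(r^{-3})$, and the first expression would give situation (B).
This proves the general statement.

For planar graphs $t=2$, and for outerplanar graphs $t=1$. In both cases
$K_t\vee Q$ belongs to the class exactly when $Q$ is a disjoint union of
paths. Edge-maximality makes $Q$ a path. For $K_{t+2}$-minor-free graphs
the parameter is $t$, and $Q$ has no edges. In all three cases
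\eqref{eq:two-cores} shows that the cores have equal order.
\end{proof}

\section{Graphs and trees of bounded degree}
\label{sec:degree}

We need two results on spectral radii. The largest spectral radius of a
connected nonregular graph of order $k$ and maximum degree $\Delta$ is
\begin{equation}
 \Delta-(c_\Delta+o(1))\frac{\pi^2}{4k^2}.
 \label{eq:liu}
\end{equation}
Liu~\cite{Liu} proved this for $\Delta=3,4$ and conjectured it in general.
The general case was proved by Zhu~\cite{Zhu} and by Cha and
Shan~\cite{ChaShan}. Among trees of order $k$ and maximum degree at most
$\Delta$, the largest spectral radius is attained by the first $k$ vertices
of a breadth-first search of the $\Delta$-regular tree~\cite{SimicTosic}.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
In either class, let $s_*(k)$ be the largest spectral radius of a member of
order $k$ having a vertex of degree less than $\Delta$. We first show that
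\begin{equation}
 \log(1/g_n)=\max_{k\le n/2}\,(n-2k)\theta(s_*(k))+O(\log n).
 \label{eq:degree-formula}
\end{equation}
Doubling at a vertex of degree less than $\Delta$ stays in the class, so
Lemma~\ref{lem:double} gives the lower bound. In particular,
$\log(1/g_n)=\Omega(n)$. Apply Theorem~\ref{thm:wells} to a minimizer, and
put $k=\min_i|U_i|$. Each $U_i$ has a vertex with a neighbor outside it, so
$R\le s_*(k)+n^{-2}$. Also $d-1\le n-2k$. By \eqref{eq:wells}, $R$ is
bounded away from $2$, so $\theta(R)\le\theta(s_*(k))+O(n^{-2})$.
This proves \eqref{eq:degree-formula}.

For graphs, \eqref{eq:liu} gives
\[
 \theta(s_*(k))=\theta_\Delta-\frac{\gamma+o(1)}{k^2},\qquad
 \gamma=\frac{c_\Delta\pi^2}{4\sqrt{\Delta^2-4}}.
\]
Since $s_*(k)<\Delta$ for every $k$, a maximizing $k$ tends to infinity and
is $o(n)$. The maximum in \eqref{eq:degree-formula} therefore falls short
of $\theta_\Delta n$ by
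\[
 (1+o(1))\min_k\left(2\theta_\Delta k+\frac{\gamma n}{k^2}\right)
 =(3+o(1))(\gamma\theta_\Delta^2n)^{1/3}.
\]

For trees, consider the ball of radius $D$ in the $\Delta$-regular tree.
The radial recurrence shows that its spectral radius is
$2\sqrt{\Delta-1}\cos\omega$, where $\omega$ is the least positive root of
\[
 (\Delta-1)\sin((D+2)\omega)=\sin(D\omega).
\]
As $\Delta-1\ge2$, we have $\omega\sim\pi/D$. The breadth-first tree lies
between two consecutive balls, with $D\sim\log k/\log(\Delta-1)$. Hence
\[
 \theta(s_*(k))=\arcosh\sqrt{\Delta-1}-\frac{\gamma'+o(1)}{\log^2k},\qquad
 \gamma'=\frac{\pi^2}2\sqrt{\frac{\Delta-1}{\Delta-2}}\,\log^2(\Delta-1).
\]
Again a maximizing $k$ tends to infinity and is $o(n)$. The loss from the
leading term is thus at least $(\gamma'-o(1))n/\log^2n$, and
$k=\lfloor n/\log^3n\rfloor$ attains this value asymptotically.
\end{proof}

\section{Further questions}
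\label{sec:further}

Is $g_n$ attained by a double in every admissible class, for all large $n$?
By Proposition~\ref{prop:splitting}, a counterexample would need two
different optimal ends whose numbers $r$ and $w_n$ agree to exponential
accuracy. The estimates above do not decide the comparison in that situation.

Graphs embeddable in a fixed surface of positive genus do not form an
admissible class, because the two ends must share the available genus.
Theorem~\ref{thm:wells} still applies, but an end can no longer always be
doubled. It would be interesting to know the minimizers in this case, and
the exact minimizers in Theorem~\ref{thm:degree}.

\end{document}
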